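\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.5cm]{geometry}

\newcommand{\RR}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{The optimal log-Sobolev constant for measures on the cube}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the best dimension-free constant in the log-Sobolev inequality for densities $\exp(-\psi)$ on a cube, where $\psi$ is convex and its pure second derivatives are bounded from above. The constant is the first Dirichlet eigenvalue of an Ornstein--Uhlenbeck operator on an interval. This gives the optimal Gaussian rate in a concentration theorem of Klartag. We also determine exactly how much non-convexity may be allowed.
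\end{abstract}

\section{Introduction}

Throughout, $Q \subset \RR^n$ is an open cube whose edges have length $\ell$ and point in the coordinate directions. For real numbers $\kappa \le M$, let $\cC(\ell,M,\kappa)$ be the class of all probability measures on such cubes, in all dimensions, with a density $\exp(-\psi)$ that satisfies
\begin{equation}\label{class}
\nabla^2 \psi \ge \kappa \cdot Id \qquad \text{and} \qquad \partial^{ii}\psi \le M \quad (i=1,\ldots,n).
\end{equation}
No smoothness is required: (\ref{class}) means that $\psi - \kappa|x|^2/2$ is convex and that $\psi - Mx_i^2/2$ is concave in the variable $x_i$. We denote the closed Euclidean unit ball by $B^n$ and the standard normal distribution function by $\Phi$.

Klartag \cite[Theorem 1.1]{K} proved that for $\mu \in \cC(\ell,M,0)$,
\begin{equation}\label{conc}
\mu(A) \ge 1/2 \qquad \Longrightarrow \qquad \mu(A+tB^n) \ge 1 - \exp(-t^2/\alpha^2) \quad (t>0),
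\end{equation}
with $\alpha = 3\ell e^{M\ell^2/8}$. He also showed that $\alpha$ must grow exponentially in $M\ell^2$, at some unspecified rate. We shall see that the problem is governed by the number
\begin{equation}\label{lambda}
\lambda(\ell,M) = \inf_u \frac{\int_{-\ell/2}^{\ell/2} u'(x)^2 e^{-Mx^2/2}\,dx}{\int_{-\ell/2}^{\ell/2} u(x)^2 e^{-Mx^2/2}\,dx},
\end{equation}
where $u \not\equiv 0$ ranges over Lipschitz functions with $u(\pm \ell/2)=0$.

\begin{theorem}\label{thm_conc}
Let $\ell>0$ and $M \ge 0$. Set $\lambda = \lambda(\ell,M)$, $\eta = \min\{1/2, \lambda\ell^2/8\}$ and
$$ L = \left( \lambda^{-1} \eta^{-\eta/(1-\eta)} \right)^{1/2} \le \sqrt{2/\lambda}. $$
If $\mu \in \cC(\ell,M,0)$, if $A$ is a Borel set with $\mu(A) \ge 1/2$ and if $t>0$, then
\begin{enumerate}
\item[(i)] $\displaystyle \mu(A+tB^n) \ge 1 - \exp\Big( -\frac{\lambda}{2} \big(t - (2\lambda)^{-1/2}\big)_+^2 \Big)$;
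\item[(ii)] $\mu(A+tB^n) \ge \Phi(t/L)$.
\end{enumerate}
In the opposite direction,
\begin{enumerate}
\item[(iii)] for each $t>0$, the infimum of $\mu(A+tB^n)$ over all such $\mu$ and $A$ is at most $\Phi(\sqrt{\lambda}\, t)$.
\end{enumerate}
\end{theorem}

Parts (i) and (iii) show that $\lambda/2$ is the optimal Gaussian rate, for every $\ell$ and $M$. Let $\alpha_* = \alpha_*(\ell,M)$ be the least $\alpha$ for which (\ref{conc}) holds throughout $\cC(\ell,M,0)$. Parts (ii) and (iii), with the estimates for $\lambda$ in Lemma \ref{lem_est}, give
\begin{equation}\label{alpha}
\sqrt{2/\lambda} \, \le \, \alpha_* \, \le \, \sqrt{2}\, L \, \le \, \frac{2}{\pi}\, \ell\, e^{M\ell^2/16}.
\end{equation}
As $M\ell^2 \to \infty$ we have $\eta \to 0$ and $\sqrt{2}L - \sqrt{2/\lambda} = o(\ell)$. In particular,
$$ \alpha_*^2 = (1+o(1)) \cdot \sqrt{8\pi}\, \ell^2\, \frac{e^{M\ell^2/8}}{(M\ell^2)^{3/2}}. $$
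The source of these bounds is our main result, in which $\psi$ need not be convex.

\begin{theorem}\label{thm_lsi}
Let $\ell>0$, let $\kappa \le M$ be real numbers and set $\rho = \kappa + \lambda(\ell,M)$.
\begin{enumerate}
\item[(i)] If $\rho>0$, then for every $\mu \in \cC(\ell,M,\kappa)$ and every Lipschitz $f$ with $\int f^2 d\mu = 1$,
\begin{equation}\label{lsi}
\int f^2 \log (f^2) \, d\mu \le \frac{2}{\rho} \int |\nabla f|^2 d\mu.
\end{equation}
\item[(ii)] The infimum of the spectral gap $\inf_f \int |\nabla f|^2 d\mu / \Var_\mu(f)$ over $\mu \in \cC(\ell,M,\kappa)$ equals $\max\{\rho,0\}$. Thus the constant in (\ref{lsi}) is optimal, and for $\rho \le 0$ there is not even a dimension-free Poincar\'e inequality.
\end{enumerate}
\end{theorem}

When $\kappa=0$, the constant $2/\lambda$ replaces the constant $(160/9)\,\ell^2 e^{M\ell^2/4}$ of \cite[Corollary 4.5]{K}. We know of no earlier improvement of that bound. When $\kappa>0$, the Bakry--\'Emery theorem \cite{BE} gives (\ref{lsi}) with $\kappa$ in place of $\rho$, so $\lambda(\ell,M)$ is precisely the gain due to the walls of the cube. The case $\kappa=M=0$ includes the classical sharp inequality for the uniform measure, with $\rho = \pi^2/\ell^2$ (see \cite{EY}).

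The transportation method of \cite{K} was developed further by Cordero-Erausquin and Gozlan \cite{CG} and by Cordero-Erausquin \cite{CE17}, and Bizeul \cite{B} pointed out that Klartag's measures are stable under tilting. The recent proofs of the KLS conjecture (see \cite{SZ,BKL}) and of the log-Sobolev inequality for subgaussian log-concave measures \cite{OAI} reduce Poincar\'e and log-Sobolev inequalities to estimates for linear functionals. They do so up to universal factors, and they do not supply those estimates. We do not use these results. The eigenvalue (\ref{lambda}) is familiar from another problem: it is the sharp lower bound for the spectral gap when the curvature is at least $-M$ and the diameter is at most $\ell$, by Bakry and Qian \cite{BQ} and Andrews and Ni \cite{AN}. The log-Sobolev version of that problem was treated by Calderon \cite{C}, up to universal factors.

The proof of (\ref{lsi}) begins like Cordero-Erausquin's transportation proof of the Gaussian inequality \cite{CE02}. As in \cite[Section 5]{K}, we then argue separately on each line parallel to an axis. The main work is a sharp inequality on such a line. We reduce it to two variational problems, and we show that their Euler--Lagrange equations have only the zero solution. For this we compare the two points at which a solution takes a given value, a comparison in which the nonlinear terms cancel. The use of extremal functions follows Rothaus \cite{R}, and the comparison is in the spirit of Talenti \cite{T} and of Andrews and Clutterbuck \cite{AC}.

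Sections \ref{sec_1d} and \ref{sec_nd} contain the proof of (\ref{lsi}). In Section \ref{sec_conc} we show that every $\mu \in \cC(\ell,M,0)$ is an $L$-Lipschitz image of the standard Gaussian measure. The examples that prove optimality are in Section \ref{sec_ex}.

\section{Densities on an interval}\label{sec_1d}

Fix $\ell>0$ and $M \in \RR$, and abbreviate
$$ I = [-\ell/2,\ell/2], \qquad \lambda = \lambda(\ell,M), \qquad K = M+\lambda. $$
Regularity on $I$ is always meant up to the endpoints. This section is devoted to the following inequality.

\begin{proposition}\label{prop_1d}
Let $\kappa \le M$ with $\rho = \kappa+\lambda>0$. Let $V: I \to \RR$ be smooth with $V'' \le M$, let $p: I \to (0,\infty)$ be smooth, and let $T$ be a smooth increasing diffeomorphism of $I$. Then, with $\theta(x) = T(x)-x$,
\begin{equation}\label{eq_1d}
\int_I \left[ \log T' - V'\theta - \frac{\kappa}{2}\theta^2 \right] p \, \le \, \frac{1}{2\rho} \int_I \left[ (\log p)' + V' \right]^2 p.
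\end{equation}
\end{proposition}

We prepare for the proof with five lemmas. By Sturm--Liouville theory, $\lambda>0$ and the infimum in (\ref{lambda}) is attained by a smooth even function $\vphi$, positive in the interior of $I$, with
\begin{equation}\label{ou}
\vphi'' - Mx\vphi' = -\lambda\vphi, \qquad \vphi(\pm\ell/2)=0.
\end{equation}

\begin{lemma}\label{lem_model}
We have $K>0$, and $\vphi'(x) - Mx\vphi(x) \le 0$ for $0 \le x \le \ell/2$.
\end{lemma}

\begin{proof}
By (\ref{ou}), the function $\chi = e^{-Mx^2/2}\vphi$ satisfies $(e^{Mx^2/2}\chi')' = -K e^{Mx^2/2}\chi$. Multiplying by $\chi$ and integrating, we get $K>0$. Since $\chi'(0)=0$, the same equation then gives $\chi' \le 0$ on $[0,\ell/2]$.
\end{proof}

The next lemma is the heart of the argument. Note that the coefficient $c$ in it is arbitrary.

\begin{lemma}\label{lem_two}
Let $0<\lambda'<\lambda$ and $c \in \RR$. Let $\beta: I \to \RR$ be continuous, with $\beta(x)-Mx$ non-increasing. Let $u \in C^2(I)$ vanish on $\partial I$. Suppose that either $q = u'$, or else $u'>-1$ and $q = \log(1+u')$. If
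\begin{equation}\label{ode}
q' = (\beta + cu)u' - \lambda' u \qquad \text{on } I,
\end{equation}
then $u \equiv 0$.
\end{lemma}

\begin{proof}
Assume that $u \not\equiv 0$. The hypotheses are preserved when $u(x)$ and $\beta(x)$ are replaced by $-u(-x)$ and $-\beta(-x)$. We may thus assume that $u>0$ on some interval $(a,b) \subseteq I$, with $u(a)=u(b)=0$. The functions $q$ and $u'$ have the same sign, and $q' = -\lambda' u<0$ at each zero of $q$ in $(a,b)$. Hence there is exactly one such zero $x_0$, and $u'>0$ on $(a,x_0)$ while $u'<0$ on $(x_0,b)$.

Set $r_1 = (b-a)/2 \le \ell/2$. For $0<r<r_1$ there are unique points $x_-(r)<x_0<x_+(r)$ in $(a,b)$ with
$$ x_+ - x_- = 2r, \qquad u(x_-) = u(x_+) =: h(r). $$
They are $C^1$ functions of $r$, by the implicit function theorem. Define
$$ P_- = u'(x_-), \qquad P_+ = -u'(x_+), \qquad q_- = q(x_-), \qquad q_+ = -q(x_+), \qquad \sigma = \frac{q_-+q_+}{2}. $$
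All five are positive. We claim that
\begin{equation}\label{harm}
\frac{1}{P_-} + \frac{1}{P_+} \ge \frac{1}{q_-} + \frac{1}{q_+} \ge \frac{2}{\sigma}.
\end{equation}
The second inequality compares the harmonic and arithmetic means. The first is an equality if $q=u'$. If $q = \log(1+u')$, it follows from $\coth y \ge 1/y$ for $y>0$, since
$$ \frac{1}{P_-} + \frac{1}{P_+} = \frac{1}{e^{q_-}-1} + \frac{1}{1-e^{-q_+}} = \frac12 \coth\frac{q_-}{2} + \frac12 \coth\frac{q_+}{2}. $$
Now $h' = P_- x_-' = -P_+ x_+'$ and $x_+'-x_-'=2$. Therefore (\ref{harm}) yields
\begin{equation}\label{h1}
0 < -h' = \frac{2}{1/P_- + 1/P_+} \le \sigma.
\end{equation}
We differentiate $\sigma$ using (\ref{ode}). The terms containing $c$ cancel because $u(x_-)=u(x_+)$, and we are left with
\begin{equation}\label{h2}
\sigma' = \frac{\beta(x_+)-\beta(x_-)}{2}\,(-h') + \lambda' h \le -Mrh' + \lambda' h.
\end{equation}
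Consider $w(r) = e^{-Mr^2/2}\,[\sigma(r)\vphi(r) + h(r)\vphi'(r)]$. By (\ref{ou}) and (\ref{h2}),
\begin{align*}
e^{Mr^2/2} w' &= (\sigma' - Mr\sigma)\vphi + (\sigma+h')\vphi' - \lambda h\vphi \\
&\le (\sigma+h')(\vphi' - Mr\vphi) - (\lambda-\lambda')h\vphi < 0,
\end{align*}
where the last step uses (\ref{h1}) and Lemma \ref{lem_model}. As $r \to 0$ we have $w \to 0$, because $\sigma \to 0$ and $\vphi'(0)=0$. As $r \to r_1$ we have $h \to 0$, so $w$ has a non-negative limit. This is impossible for a strictly decreasing function.
\end{proof}

For a probability density $p$ on $I$, let $F_p$ be its distribution function and $X_p$ its quantile function. Recall that the quadratic transportation distance is $W_2(p,\tilde p) = \|X_p - X_{\tilde p}\|_{L^2(0,1)}$. If $\tilde p$ is the image of $p$ under an increasing diffeomorphism $S$ of $I$, then
\begin{equation}\label{push}
X_{\tilde p} = S \circ X_p, \qquad F_{\tilde p} \circ S = F_p, \qquad (\tilde p \circ S) \cdot S' = p.
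\end{equation}

\begin{lemma}\label{lem_min}
Let $\Psi(s,x)$ and $\partial_x\Psi(s,x)$ be continuous on $[0,1] \times I$. Then the functional
$$ p \mapsto \int_I p\log p + \int_0^1 \Psi(s,X_p(s))\,ds $$
has a minimizer among probability densities on $I$. Every minimizer is positive and $C^1$, and it satisfies $(\log p)'(x) = -\partial_x\Psi(F_p(x),x)$.
\end{lemma}

\begin{proof}
Sublevel sets of $\int p \log p$ are weakly compact, and weak convergence implies that the quantile functions converge almost everywhere. So a minimizer $p$ exists. Let $\zeta$ be smooth and compactly supported in the interior of $I$. Push $p$ forward by $x + \eps\zeta(x)$ and differentiate at $\eps=0$. By (\ref{push}),
$$ \int_I \left[ -\zeta'(x) + \partial_x\Psi(F_p(x),x)\,\zeta(x) \right] p(x)\,dx = 0. $$
Thus $p' = -\partial_x\Psi(F_p(x),x)\,p$ in the sense of distributions. This is a linear equation with a continuous coefficient, and the lemma follows.
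\end{proof}

For the next two lemmas, fix a smooth non-increasing function $m: [0,1] \to \RR$ and define
\begin{equation}\label{energy}
\cE(p) = \int_I \left[ \log p(x) + \frac{M}{2}x^2 + x\, m(F_p(x)) \right] p(x)\,dx, \qquad \beta_p(x) = Mx + m(F_p(x)).
\end{equation}
The function $\beta_p(x)-Mx$ is non-increasing \emph{for every} $p$. This is why we attach the drift $m$ to the quantile and not to the position. Call a probability density $p$ \emph{stationary} if it is positive and $C^1$ with $(\log p)' = -\beta_p$. The functional $\cE$ is that of Lemma \ref{lem_min} with $\Psi(s,x) = Mx^2/2 + m(s)x$, so a stationary density exists.

\begin{lemma}\label{lem_growth}
If $p_*$ is stationary, then every probability density $p$ on $I$ satisfies
$$ \cE(p) \ge \cE(p_*) + \frac{K}{2} W_2^2(p,p_*). $$
In particular, the stationary density is unique.
\end{lemma}

\begin{proof}
Take $0<\lambda'<\lambda$ and set $K' = M+\lambda'$. By Lemma \ref{lem_min}, the functional $\cE - \frac{K'}{2}W_2^2(\cdot,p_*)$ has a minimizer $p$, which is positive and $C^1$. The map $S = X_p \circ F_{p_*}$ is a $C^2$ diffeomorphism of $I$ that pushes $p_*$ to $p$. Write $u(x) = S(x)-x$ and $\beta = \beta_{p_*}$. Evaluated at $S(x)$, the equation of Lemma \ref{lem_min} reads
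$$ (\log p)'(S(x)) = -\left[ MS(x) + m(F_{p_*}(x)) - K'u(x) \right] = -\beta(x) + \lambda' u(x). $$
By (\ref{push}), the function $q = \log(1+u')$ equals $\log p_* - \log (p \circ S)$. Hence
$$ q' = -\beta + (\beta - \lambda' u)(1+u') = (\beta - \lambda' u)u' - \lambda' u. $$
Lemma \ref{lem_two} gives $u \equiv 0$, that is, $p = p_*$. The minimum of the functional is therefore $\cE(p_*)$. Let $\lambda' \to \lambda$.
\end{proof}

\begin{lemma}\label{lem_pl}
Let $p_*$ be the stationary density. Every positive $C^1$ probability density $p$ on $I$ satisfies
$$ \cE(p) - \cE(p_*) \le \frac{1}{2K} \int_I \left[ (\log p)' + \beta_p \right]^2 p. $$
\end{lemma}

\begin{proof}
Take $0<\lambda'<\lambda$ with $K' = M+\lambda'>0$. For $f$ in the Sobolev space $H^1(I)$ with $\int_I f^2=1$, set
$$ \cJ(f) = \frac{1}{2K'} \int_I \left( 2f' + \beta_{f^2} f \right)^2 - \cE(f^2). $$
It suffices to prove that $\inf \cJ = -\cE(p_*)$, and then to take $f = \sqrt p$ and let $\lambda' \to \lambda$.

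\emph{Step 1: There is a minimizer.} The functions $\beta_{f^2}$ are uniformly bounded, and
$$ \int_I f^2\log f^2 \le \log\|f\|_\infty^2 \le \log\left( \ell^{-1} + 2\|f'\|_2 \right). $$
Thus a minimizing sequence is bounded in $H^1(I)$. A subsequence converges weakly in $H^1(I)$ and uniformly, and the limit $f$ is a minimizer by lower semicontinuity. Since $\cJ(|f|)=\cJ(f)$, we may take $f \ge 0$. Write $p = f^2$, $\beta = \beta_p$ and $w = 2f'+\beta f$.

\emph{Step 2: The minimizer is positive.} Extend $m$ smoothly to $\RR$, so that $\cJ$ is a $C^1$ functional on all of $H^1(I)$. When $f$ is varied in a direction $\zeta \in H^1(I)$, the derivative of $F_{f^2}(x)$ is $2\int_{-\ell/2}^x f\zeta$. By Fubini's theorem, each term that arises from varying $F_{f^2}$ is the integral of $f\zeta$ against a continuous function. The Lagrange multiplier rule therefore provides a continuous function $U$ on $I$ such that
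$$ \int_I w\,(2\zeta' + \beta\zeta) = \int_I \left( 2K'\log f^2 + U \right) f\zeta \qquad (\zeta \in H^1(I)). $$
It follows that $f,w \in C^1(I)$ and that
\begin{equation}\label{system}
2f' = w - \beta f, \qquad 2w' = \beta w - (2K'\log f^2 + U)f, \qquad w|_{\partial I}=0.
\end{equation}
Suppose that $f(x_0)=0$. Then $w(x_0)=0$: at an endpoint this is part of (\ref{system}), and at an interior point $f'(x_0)=0$ because $f \ge 0$. The function $E = f^2+w^2$ satisfies $|wf\log f^2| \le E(1+|\log E|)$, so (\ref{system}) gives $|E'| \le CE(1+|\log E|)$ for some $C$. Since $\int_0^1 dy/[y(1+|\log y|)] = \infty$ and $E(x_0)=0$, we get $E \equiv 0$, which is absurd.

So $f>0$ on $I$. Consequently $p \in C^2(I)$, and
$$ u := -w/f = -(\log p)' - \beta $$
is a $C^1$ function that vanishes on $\partial I$.

\emph{Step 3: The minimizer is stationary.} Let $\zeta$ be smooth and compactly supported in the interior of $I$. Let $p_\eps$ be the image of $p$ under $x+\eps\zeta(x)$, and let $u_\eps = -(\log p_\eps)' - \beta_{p_\eps}$. By (\ref{push}),
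$$ u_\eps(x+\eps\zeta(x)) = u + \eps\left[ \frac{(p\zeta')'}{p} - M\zeta \right] + O(\eps^2), \qquad \frac{d}{d\eps}\Big|_{0} \cE(p_\eps) = \int_I (\beta\zeta - \zeta')p = -\int_I u\zeta p. $$
The expression $\cJ(\sqrt{p_\eps}) = \frac{1}{2K'}\int u_\eps^2 p_\eps - \cE(p_\eps)$ is minimal at $\eps=0$. Hence
$$ \int_I u\left[ (p\zeta')' - M\zeta p \right] + K'\int_I u\zeta p = 0, $$
which says that $(pu')' = -\lambda' pu$. Thus $u \in C^2(I)$, and since $-(\log p)' = \beta+u$,
$$ u'' = (\beta+u)u' - \lambda' u. $$
By Lemma \ref{lem_two}, $u \equiv 0$. So $p$ is stationary, $p=p_*$, and $\cJ(f) = -\cE(p_*)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_1d}]
By homogeneity, assume that $\int_I p=1$. Choose
$$ m(s) = V'(X_p(s)) - MX_p(s). $$
This function is smooth, it is non-increasing because $V'' \le M$, and $\beta_p = V'$. Let $\tilde p$ be the image of $p$ under $T$. By (\ref{push}) and (\ref{energy}),
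$$ \cE(p) - \cE(\tilde p) = \int_I \left[ \log T' - V'\theta - \frac{M}{2}\theta^2 \right] p, \qquad W_2^2(p,\tilde p) = \int_I \theta^2 p. $$
Set $d = M-\kappa \ge 0$, so that $K = \rho+d$. Set also $E = \cE(p)-\cE(p_*)$ and $\tilde E = \cE(\tilde p)-\cE(p_*)$. The left-hand side of (\ref{eq_1d}) equals $E - \tilde E + \frac{d}{2}W_2^2(p,\tilde p)$. The triangle inequality, Lemma \ref{lem_growth} and the Cauchy--Schwarz inequality give
$$ \frac{d}{2}W_2^2(p,\tilde p) \le \frac{d}{K}\left( \sqrt{E} + \sqrt{\tilde E} \right)^2 \le \frac{d}{\rho}E + \tilde E. $$
The left-hand side of (\ref{eq_1d}) is therefore at most $(K/\rho)E$, and Lemma \ref{lem_pl} completes the proof.
\end{proof}

\section{From the interval to the cube}\label{sec_nd}

Proposition \ref{prop_1d} assumes no relation between $V$, $p$ and $T$. For this reason it can be used on every line parallel to an axis.

\begin{proof}[Proof of Theorem \ref{thm_lsi}(i)]
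After a translation, $\overline Q = I^n$. Suppose first that $\psi$ is smooth on $I^n$. Let $g$ be a smooth positive function on $I^n$ with $\int g\,d\mu=1$, and set $p = ge^{-\psi}$. Let $T = (T_1,\ldots,T_n)$ be the Knothe map \cite{Kn} from $p$ to $e^{-\psi}$. Thus $T_i$ depends only on $x_1,\ldots,x_i$, and as a function of $x_i$ it is the increasing map between the corresponding conditional distributions. Both densities are smooth and positive on $I^n$. Hence $T$ is smooth, $x_i \mapsto T_i(x)$ is an increasing diffeomorphism of $I$, and
$$ p(x) = e^{-\psi(T(x))} \prod_{i=1}^n \partial^i T_i(x). $$
Write $\theta_i = T_i - x_i$. The lower bound on $\nabla^2\psi$ gives
$$ \log g = \psi - \psi \circ T + \sum_{i=1}^n \log \partial^i T_i \le \sum_{i=1}^n \left[ \log\partial^i T_i - \theta_i\,\partial^i\psi - \frac{\kappa}{2}\theta_i^2 \right]. $$
Multiply by $p$ and integrate over $I^n$. In the $i$-th summand, freeze all variables except $x_i$ and apply Proposition \ref{prop_1d} to the restrictions of $\psi$, $p$ and $T_i$. This is allowed since $\partial^{ii}\psi \le M$. We obtain
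$$ \int g\log g\,d\mu \le \frac{1}{2\rho}\sum_{i=1}^n \int_{I^n} \left[ \partial^i\log p + \partial^i\psi \right]^2 p = \frac{1}{2\rho}\int \frac{|\nabla g|^2}{g}\,d\mu. $$
Taking $g$ proportional to $f^2+\eps$ and letting $\eps \to 0$ proves (\ref{lsi}) for smooth $f$.

For a general $\psi$, convolve $\psi$ with a smooth probability density supported in $(\delta/2)B^n$, and restrict the result $\psi_\delta$ to the closed concentric cube $Q_\delta$ of sidelength $\ell-2\delta$. Then $\psi_\delta$ is smooth and satisfies (\ref{class}), and $\lambda(\ell-2\delta,M) \ge \lambda(\ell,M)$. Since $\psi$ is continuous and bounded from below on $Q$, the functions $e^{-\psi_\delta}1_{Q_\delta}$ converge to $e^{-\psi}$ pointwise and boundedly on $Q$. So (\ref{lsi}) passes to the limit. Finally, a Lipschitz $f$ is handled by extending it to $\RR^n$ and mollifying.
\end{proof}

Write $D(\nu\|\mu) = \int \log(d\nu/d\mu)\,d\nu$ for the relative entropy.

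\begin{corollary}\label{cor}
Let $\mu \in \cC(\ell,M,\kappa)$ and suppose that $\rho = \kappa+\lambda(\ell,M)>0$. Then
$$ \Var_\mu(f) \le \frac{1}{\rho}\int|\nabla f|^2 d\mu, \qquad W_2^2(\nu,\mu) \le \frac{2}{\rho}D(\nu\|\mu) $$
for all Lipschitz functions $f$ and all probability measures $\nu \ll \mu$. If $f$ is $1$-Lipschitz, then
$$ \mu\left\{ f \ge \textstyle\int f d\mu + t \right\} \le e^{-\rho t^2/2} \qquad (t>0). $$
\end{corollary}

\begin{proof}
For an absolutely continuous probability measure on $\RR^n$, inequality (\ref{lsi}) implies these three inequalities with the same $\rho$. The first follows by linearization and the third by Herbst's argument, see \cite[Chapter 5]{L}. The second is the Otto--Villani theorem \cite{OV}, in the form given in \cite{BGL}.
\end{proof}

In Section \ref{sec_ex} we shall see that all three constants are optimal.

\section{Concentration in the log-concave case}\label{sec_conc}

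In this section $\kappa=0$ and $M \ge 0$, and $\lambda,\eta,L$ are as in Theorem \ref{thm_conc}. The bound $L^2 \le 2/\lambda$ holds because $\eta^{-\eta/(1-\eta)}$ is increasing in $\eta$. We first collect some estimates for the eigenvalue.

\begin{lemma}\label{lem_est}
We have $\lambda \ge \pi^2\ell^{-2}e^{-M\ell^2/8}$, and $\lambda(\ell,M+s) \ge \lambda - \eta s$ for all $s \ge 0$. Moreover, as $M\ell^2 \to \infty$,
$$ \lambda = (1+o(1)) \cdot \frac{(M\ell^2)^{3/2}}{\sqrt{2\pi}\,\ell^2}\,e^{-M\ell^2/8}. $$
\end{lemma}

\begin{proof}
Comparing the weights in (\ref{lambda}) gives $\lambda(\ell,M+s) \ge e^{-s\ell^2/8}\lambda(\ell,M)$. Since $\lambda(\ell,0) = \pi^2/\ell^2$, this proves the first assertion. It also gives $\lambda(\ell,M+s) \ge \lambda - (\lambda\ell^2/8)s$. The substitution $v = e^{-Mx^2/4}u$ shows that
$$ \lambda(\ell,M) + \frac{M}{2} = \inf_{v|_{\partial I}=0} \frac{\int_I \left[ (v')^2 + M^2x^2v^2/4 \right]}{\int_I v^2}, $$
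which is non-decreasing in $M \ge 0$. So $\lambda(\ell,M+s) \ge \lambda - s/2$, and the second assertion follows.

For the asymptotics we may take $\ell=1$, by scaling. Set
$$ J = \int_0^{1/2} e^{Mx^2/2}dx \sim \frac{2}{M}e^{M/8}, \qquad Z = \int_I e^{-Mx^2/2}dx \sim \sqrt{\frac{2\pi}{M}}. $$
If $u$ vanishes on $\partial I$, then $4\max u^2 \le (\int_I |u'|)^2 \le 2J\int_I (u')^2e^{-Mx^2/2}$. Hence $\lambda \ge 2/(JZ)$. For the test function $u(x) = J^{-1}\int_{|x|}^{1/2}e^{My^2/2}dy$, the numerator in (\ref{lambda}) equals $2/J$. The denominator is $(1+o(1))Z$, since $0 \le u \le 1$ and $u \to 1$ uniformly on $[-1/4,1/4]$. Thus $\lambda \sim 2/(JZ)$.
\end{proof}

The next proof uses the heat-flow transportation of Kim and Milman \cite{KM}. The way in which covariance bounds control its Lipschitz constant is taken from Mikulincer and Shenfeld \cite{MS}. The new input is Corollary \ref{cor}.

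\begin{proposition}\label{prop_lip}
Every measure $\mu \in \cC(\ell,M,0)$ on $\RR^n$ is the image of the standard Gaussian measure $\gamma_n$ under an $L$-Lipschitz map.
\end{proposition}

\begin{proof}
For $s>0$ and $z \in \RR^n$, let $\mu_{s,z}$ be the probability measure proportional to $e^{-s|x-z|^2/2}d\mu(x)$. It belongs to $\cC(\ell,M+s,s)$. Corollary \ref{cor}, applied to linear functions, and Lemma \ref{lem_est} give
$$ \Cov(\mu_{s,z}) \le \chi(s) \cdot Id, \qquad \chi(s) = \frac{1}{\max\{s,\ \lambda+(1-\eta)s\}}. $$
The two terms in the maximum are equal at $s = \lambda/\eta$. Hence, for every $b \ge \lambda/\eta$,
\begin{equation}\label{intchi}
\frac{1}{b}\exp\left( \int_0^b \chi \right) = \frac{\eta}{\lambda}\,\eta^{-1/(1-\eta)} = L^2.
\end{equation}
Let $X$ and $G$ be independent, with laws $\mu$ and $\gamma_n$, and let $p_s$ be the density of $X+G/\sqrt s$. The heat equation reads $\partial_s p_s + \mathrm{div}(p_sv_s)=0$, where
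$$ v_s(z) = \frac{\nabla\log p_s(z)}{2s^2} = \frac{1}{2s}\left( \int x\,d\mu_{s,z}(x) - z \right), \qquad \nabla v_s(z) = \frac12\left( \Cov(\mu_{s,z}) - \frac{Id}{s} \right). $$
For $0<a<b$, the field $v_s$ is smooth and uniformly Lipschitz in $z$ when $s \in [a,b]$. Its flow $S_{a,b}$ from time $a$ to time $b$ therefore exists and pushes $p_a$ to $p_b$. By Gr\"onwall's inequality and (\ref{intchi}), if $b \ge \lambda/\eta$ then the Lipschitz constant of $S_{a,b}$ is at most
$$ \exp\left( \frac12\int_a^b \left[ \chi(s) - \frac1s \right] ds \right) \le \sqrt a\,L. $$
So the map $y \mapsto S_{a,b}(y/\sqrt a)$ is $L$-Lipschitz, and it carries the law of $G+\sqrt a X$ to the law of $X+G/\sqrt b$. Let $a = 1/b \to 0$. These laws converge to $\gamma_n$ and $\mu$, and by tightness the values of the maps at the origin remain bounded. The Arzel\`a--Ascoli theorem provides a locally uniform limit along a subsequence, and this limit is the required map.
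\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_conc}, parts (i) and (ii)]
Let $f$ be the distance from $A$, and let $E = \int f d\mu$. Since $f$ vanishes on a set of measure at least $1/2$, we have $E^2 \le \frac12\int f^2d\mu$, that is, $E^2 \le \Var_\mu(f)$. Also $|\nabla f| \le 1$, and $\nabla f=0$ almost everywhere on $A$. Corollary \ref{cor} therefore gives $E^2 \le 1/(2\lambda)$. The complement of $A+tB^n$ lies in $\{f \ge t\}$, so (i) follows from the last inequality in Corollary \ref{cor}.

For (ii), let $S$ be the map from Proposition \ref{prop_lip}. Then $\gamma_n(S^{-1}(A)) \ge 1/2$, and $S^{-1}(A+tB^n)$ contains $S^{-1}(A)+(t/L)B^n$. By the Gaussian isoperimetric inequality \cite[Section 2.1]{L}, the latter set has Gaussian measure at least $\Phi(t/L)$.
\end{proof}

\section{Extremal examples}\label{sec_ex}

In \cite[Remark 4.4]{K} the coordinates are coupled through a common Gaussian shift. We also use one hidden variable, but ours displaces the coordinates along the eigenfunction $\vphi$ instead of translating them. The Hessian of the interaction is then almost degenerate in the direction of the gradient of our test function.

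\begin{proposition}\label{prop_ex}
Let $\kappa \le M$ with $\rho = \kappa+\lambda(\ell,M)>0$, and let $0<v_0<1/\rho$. Then there exist $v>v_0$, a smooth odd function $h$ on $I$, and even measures $\mu_n \in \cC(\ell,M,\kappa)$ on $I^n$ with the following property. Under $\mu_n$, the function
$$ f_n(x) = \frac{1}{\sqrt n}\sum_{i=1}^n h(x_i) $$
converges in law to $N(0,v)$, and $|\nabla f_n| \to 1$ in probability.
\end{proposition}

\begin{proof}
If $\kappa=M$, set $M_1=M$. Otherwise, choose $M_1 \in (\kappa,M)$ so close to $M$ that $\rho_1 = \kappa+\lambda(\ell,M_1)$ satisfies $0<\rho_1<1/v_0$. This is possible because $\lambda(\ell,\cdot)$ is continuous. Set $K_1 = M_1+\lambda(\ell,M_1)$, and let $\nu_0$ be the probability measure on $I$ proportional to $e^{-M_1x^2/2}dx$. Let $\vphi$ be the eigenfunction (\ref{ou}) for the parameter $M_1$, normalized in $L^2(\nu_0)$, and set $h(x) = \int_0^x\vphi$. Integrating (\ref{ou}) gives $h''-M_1xh' = -K_1h$. Since $h'$ vanishes on $\partial I$,
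$$ \int h\,d\nu_0=0, \qquad \int h^2d\nu_0 = \frac{1}{K_1}\int\vphi^2d\nu_0 = \frac{1}{K_1}. $$
When $\kappa=M$ we have $K_1=\rho$, and the measures $\mu_n = \nu_0^{\otimes n}$ work by the central limit theorem.

Assume now that $\kappa<M$. Set $d = M_1-\kappa>0$, so that $K_1 = \rho_1+d$. For $\eps>0$ define
$$ H(x,y) = \frac{d}{2}x^2 - d\,y\,h(x) + \frac{y^2}{2}\left( d\,\vphi(x)^2+\eps \right), \qquad Z(y) = \int_I e^{-\kappa x^2/2-H(x,y)}dx. $$
Note that $H(-x,-y)=H(x,y)$, so $Z$ is even. At $y=0$,
$$ \nabla^2H = \begin{pmatrix} d & -d\vphi \\ -d\vphi & d\vphi^2+\eps \end{pmatrix} $$
is positive definite, its first entry is less than $M-\kappa$, and
$$ \tau := -(\log Z)''(0) = d+\eps-\frac{d^2}{K_1} = \frac{d\rho_1}{K_1}+\eps>0. $$
We may therefore fix $\delta>0$ such that on $I \times [-\delta,\delta]$ the function $H$ is convex, $\partial_x^2H \le M-\kappa$, and $(\log Z)''<0$. Let $(X,Y)$ be a random vector in $I^n \times [-\delta,\delta]$ with density proportional to
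$$ \exp\Big( -\frac{\kappa}{2}|x|^2 - \sum_{i=1}^n H(x_i,y) \Big), $$
and let $\mu_n = e^{-\psi}dx$ be the law of $X$. This measure is even. Marginals of log-concave functions are log-concave by Pr\'ekopa's theorem \cite{P}, so $\psi-\kappa|x|^2/2$ is convex. Differentiating under the integral sign,
$$ \partial^{ii}\psi(x) = \kappa + \mathbb E\left[ \partial_x^2H(x_i,Y) \mid X=x \right] - \Var\left[ \partial_xH(x_i,Y) \mid X=x \right] \le M. $$
Thus $\mu_n \in \cC(\ell,M,\kappa)$.

The density of $Y$ is proportional to $Z^n$. By Laplace's method, $\sqrt n\,Y$ converges in law to $N(0,1/\tau)$. Given $Y=y$, the coordinates of $X$ are independent, with a common law $\nu_y$ proportional to $e^{-\kappa x^2/2-H(x,y)}dx$. As $y \to 0$,
$$ \int h\,d\nu_y = \frac{d}{K_1}y+O(y^2), \qquad \Var_{\nu_y}(h) \to \frac{1}{K_1}, \qquad \int\vphi^2d\nu_y \to 1. $$
It follows that $|\nabla f_n(X)|^2 = n^{-1}\sum_i\vphi(X_i)^2$ tends to one in probability. Since $h$ is bounded, the central limit theorem holds for $\nu_y$ uniformly in $y$. Hence $f_n(X)$ converges in law to $N(0,v)$, where
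$$ v = \frac{1}{K_1}+\frac{d^2}{K_1^2\tau} \ \longrightarrow \ \frac{1}{K_1}+\frac{d}{K_1\rho_1} = \frac{1}{\rho_1} \qquad (\eps \to 0). $$
A sufficiently small $\eps$ gives $v>v_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_lsi}(ii)]
Suppose that $\rho>0$. By Corollary \ref{cor}, all spectral gaps are at least $\rho$. The functions $f_n$ of Proposition \ref{prop_ex} have mean zero and uniformly bounded gradients. Thus $\int|\nabla f_n|^2d\mu_n \to 1$, while $\liminf\Var_{\mu_n}(f_n) \ge v>v_0$ by Fatou's lemma. Letting $v_0 \to 1/\rho$ shows that the infimum is $\rho$.

Suppose that $\rho \le 0$, and write $\lambda = \lambda(\ell,M)$. Then $\kappa \le -\lambda<M$ by Lemma \ref{lem_model}. The class $\cC(\ell,M,\kappa)$ contains $\cC(\ell,M,\kappa')$ for every $\kappa' \in (-\lambda,M]$. The infimum is therefore at most $\kappa'+\lambda$, which is arbitrarily small.
\end{proof}

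\begin{proof}[Proof of Theorem \ref{thm_conc}(iii)]
We prove the bound $\Phi(\sqrt\rho\,t)$ for any class $\cC(\ell,M,\kappa)$ with $\rho>0$. In the notation of Proposition \ref{prop_ex}, let $A_n = \{x \in I^n \,;\, f_n(x) \le 0\}$. By symmetry, $\mu_n(A_n) \ge 1/2$. If $x \in I^n \cap (A_n+tB^n)$, then Taylor's theorem gives
$$ f_n(x) \le t\,|\nabla f_n(x)| + \frac{t^2}{2\sqrt n}\max_I|h''|. $$
Consequently $\limsup\mu_n(A_n+tB^n) \le \Phi(t/\sqrt v) \le \Phi(t/\sqrt{v_0})$. Let $v_0 \to 1/\rho$.
\end{proof}

The transportation-cost inequality in Corollary \ref{cor} implies the deviation inequality there, with the same constant. The deviation inequality in turn implies concentration for sets with Gaussian rate $\rho/2$ (see \cite[Chapters 1 and 6]{L}). The last proof thus shows that neither constant can be improved.

\begin{remark}
One cannot replace $L$ by $\lambda^{-1/2}$ in Theorem \ref{thm_conc}(ii) for all $M$. Indeed, take $M=0$, the uniform measure, and half of the cube. For small $t$ we then have $\mu(A+tB^n) = 1/2+t/\ell<\Phi(\pi t/\ell)$. We do not know whether the shift $(2\lambda)^{-1/2}$ can be deleted from Theorem \ref{thm_conc}(i), that is, whether $\alpha_* = \sqrt{2/\lambda}$ exactly. For fixed $\ell$ and $M$, the bounds (\ref{alpha}) determine $\alpha_*$ only up to the factor $L\sqrt\lambda$. This factor is at most $\sqrt2$, and it tends to one exponentially fast in $M\ell^2$.
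\end{remark}

\end{document}
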